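\documentclass[10pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Harnack domination and dilations]{Harnack domination on the unit ball of $B(\cH)^n$ and dilations: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that a row contraction $A$ is Harnack dominated by a row contraction $B$, with constant $c$, exactly when the identity extends to an intertwiner $L_{B,A}$ of their minimal isometric dilations with norm at most $c$. Consequently, the hyperbolic metric on a Harnack part is
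$$
\delta(A,B)=\ln\max\left\{\|L_{A,B}\|,\|L_{A,B}^{-1}\|\right\}.
$$
We prove this directly from the definitions, using a Gram matrix for one implication and a square root for the other. No factorization theorem, Poisson transform or completely positive map is needed. We also give short proofs of his formula for $\|L_{B,A}\|$, his description of the matrix of $L_{B,A}$, and his Schwarz--Pick lemma. The last is obtained for all holomorphic maps from $\BB_n$ to the row contractions, whether or not they are multipliers of the Drury--Arveson space.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Po-hyp}, Popescu introduced a hyperbolic metric on the Harnack parts of the set of row contractions
$$
[B(\cH)^n]_1^-:=\left\{X=(X_1,\ldots,X_n)\in B(\cH)^n:\ \|X\|:=\|X_1X_1^*+\cdots+X_nX_n^*\|^{1/2}\le 1\right\}.
$$
In \cite{Po-dil}, he described this metric by means of dilations. The purpose of this paper is to give simpler proofs, with no additional hypotheses, of the main theorem of \cite{Po-dil} and of the other results announced in its abstract.

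We begin with the definitions. The open ball $\{\|X\|<1\}$ is denoted by $[B(\cH)^n]_1$. Call a noncommutative polynomial $p$ with square matrix coefficients a {\it test polynomial} if $\re p(X)\geq0$ for all $X$ in the open ball over an infinite dimensional Hilbert space. For $A,B\in[B(\cH)^n]_1^-$, write $A\prec_c B$ if
$$
\re p(A)\le c^2\re p(B)\qquad\text{for every test polynomial } p,
$$
and $A\sim_cB$ if also $B\prec_cA$. When these relations hold for some $c$, we write $A\prec B$ ({\it Harnack domination}) and $A\sim B$ ({\it Harnack equivalence}). The classes of $\sim$ are the Harnack parts, and on each of them
$$
\delta(A,B):=\ln\inf\{c\ge1:\ A\sim_cB\}.
$$

In Section 1, we prove the main theorem \cite[Theorems 1.2 and 4.2]{Po-dil}: $A\prec_cB$ if and only if $I_\cH$ extends to an operator $L_{B,A}$ of norm at most $c$ intertwining the minimal isometric dilations, and $\delta$ is given by the formula in the abstract. The difficulty lies in passing from the intertwiner to {\it all} test polynomials. In \cite{Po-dil}, this is done with a representation theorem for positive multi-Toeplitz kernels, together with the Poisson kernel criterion of \cite[Theorem 1.1]{Po-hyp}. That criterion rests in turn on the representation of positive free pluriharmonic functions by completely positive maps. The shortest earlier route we know is the equivalence (i)$\Leftrightarrow$(ii) of \cite[Theorem 1.1]{Po-hyp}, which uses the noncommutative Fej\'er--Riesz theorem. Here no description of the test polynomials is required. The operator $(c^2I-L_{B,A}^*L_{B,A})^{1/2}$ produces a row isometry $U$ and an operator $J$ such that
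$$
c^2p(B)-p(A)=(J\otimes I)^*\,p(U)\,(J\otimes I)\qquad\text{for every polynomial }p,
$$
and it only remains to take real parts.

In Section 2, we show that on the open ball $L_{B,A}$ coincides, up to unitary factors, with an explicit product $C_AC_B^{-1}$ built from the reconstruction operators. This gives the norm formulas of \cite[Theorem 4.4]{Po-dil}. In Section 3, we obtain the structure theorem \cite[Theorem 5.1]{Po-dil}. A single formula for $L_{B,A}^*$ replaces the recursions, the proof of multi-analyticity and the separate converse found in the original.

Section 4 contains the Schwarz--Pick lemma \cite[Theorems 6.1 and 6.2]{Po-dil}. Its original proof uses operator M\"obius transforms, the noncommutative Gleason problem, characteristic functions and free holomorphic automorphisms. We use the classical Harnack inequality on one disc, and one eigenvector to compute $\|L_{z,\xi}\|$. Apart from this inequality, the paper relies only on the isometric dilation theorem, which is needed to state the results, and on the standard formulas for the automorphisms of the unit ball $\BB_n$ of $\CC^n$.

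Finally, we record our debts. For $n=1$, the theory is due to I.~Suciu \cite{Su1}, \cite{Su2}, Foia\c s \cite{Fo}, and Ando, Suciu and Timotin \cite{AST}; see \cite[Theorem 2.1]{BST} for a summary. The easier implication of Theorem \ref{main} is essentially the argument of \cite[Theorem 1.1]{Po-hyp} and \cite[Theorem 1.2]{Po-dil}, and the factorization \eqref{fact} appears in \cite{Po-hyp}. Constructing an isometry from the square root of a positive Toeplitz operator is a classical device (see \cite{Do}), related to Arveson's Radon--Nikodym theorem \cite{Ar}. Jury and Martin \cite{JM} use the corresponding multi-Toeplitz operators for dominated noncommutative measures. That the values of a contractive analytic function lie in one Harnack part is known for single operators, as is the use of the classical Harnack inequality to compare a strict contraction with $0$; see \cite{Su2} and \cite{BS}. Schwarz--Pick lemmas with operator arguments are proved in \cite{Po-hyp} and \cite{Po-poly}. The latter composes positive free pluriharmonic functions with free holomorphic maps, and Lemma \ref{disc} is a one-variable form of that idea which needs no free function theory.

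\section{Harnack domination, dilations, and the hyperbolic metric}

This section contains the proof of the main theorem. We first fix the notation.

Hilbert spaces are complex, and $\cH\ne\{0\}$. The value $n=\infty$ is allowed, with $\ell^2$ in place of $\CC^n$ and with sums of operators over $i$ converging strongly. Let $\FF_n^+$ be the set of words in the letters $g_1,\ldots,g_n$, including the empty word $g_0$, and let $|\alpha|$ be the length of $\alpha$. For $\alpha=g_{i_1}\cdots g_{i_k}$, put $X_\alpha:=X_{i_1}\cdots X_{i_k}$ and $X_\alpha^*:=(X_\alpha)^*$, with $X_{g_0}:=I$.

Note that a test polynomial satisfies $\re p(T)\ge0$ for every row contraction $T$ on every Hilbert space. Indeed, any finite set of vectors lies in a separable subspace reducing $T$. Restrict to it, add a zero summand if necessary, apply the definition to $rT$, and let $r\uparrow1$.

A {\it row isometry} is a tuple $V$ with $V_i^*V_j=\delta_{ij}I$. Equivalently, $\|\sum V_ix_i\|^2=\sum\|x_i\|^2$ for all finitely supported families $(x_i)$. In particular, $V$ is a row contraction. By the dilation theorem of Frazho, Bunce and Popescu (\cite{Fr}, \cite{Bu}, \cite{Po-iso}), for each row contraction $T$ on $\cH$ there is a row isometry $V$ on a space $\cK_T\supseteq\cH$ such that
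$$
V_i^*|_\cH=T_i^*\quad(i=1,\ldots,n)\qquad\text{and}\qquad \cK_T=\bigvee_{\alpha\in\FF_n^+}V_\alpha\cH .
$$
This {\it minimal isometric dilation} is unique up to a unitary fixing $\cH$. Cancelling the common initial letters of $\alpha$ and $\beta$, we get
\begin{equation}\label{gram}
P_\cH V_\alpha^*V_\beta|_\cH=
\begin{cases}
T_\gamma&\text{if }\beta=\alpha\gamma,\\
T_\gamma^*&\text{if }\alpha=\beta\gamma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
When $A,B\in[B(\cH)^n]_1^-$ are given, $V$ on $\cK_A$ and $W$ on $\cK_B$ denote their minimal isometric dilations.

\begin{theorem}\label{main}
For $A,B\in[B(\cH)^n]_1^-$ and $c\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A\prec_cB$;
\item[(ii)] some $L\in B(\cK_B,\cK_A)$ satisfies $\|L\|\le c$, $L|_\cH=I_\cH$, and $LW_i=V_iL$ for $i=1,\ldots,n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). For a finite set $\Lambda\subset\FF_n^+$, let $p_\Lambda$ be the $\Lambda\times\Lambda$ matrix polynomial whose $(\alpha,\beta)$ entry is $1$ if $\beta=\alpha$, is $2X_\gamma$ if $\beta=\alpha\gamma$ with $\gamma\ne g_0$, and is $0$ otherwise. For every row contraction $T$, the operator $\re p_\Lambda(T)$ is the Gram matrix \eqref{gram} indexed by $\Lambda$, and so it is positive. Thus $p_\Lambda$ is a test polynomial, and (i) gives
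$$
\Big\|\sum_{\alpha\in\Lambda}V_\alpha h_\alpha\Big\|^2\le c^2\Big\|\sum_{\alpha\in\Lambda}W_\alpha h_\alpha\Big\|^2,\qquad h_\alpha\in\cH.
$$
Therefore the rule
\begin{equation}\label{rule}
L\Big(\sum W_\alpha h_\alpha\Big):=\sum V_\alpha h_\alpha\qquad\text{(finite sums)}
\end{equation}
is well defined on a dense subspace of $\cK_B$, and it extends to an operator as in (ii).

Assume (ii), and put $D:=(c^2I-L^*L)^{1/2}$. Since $W$ and $V$ are row isometries, for $x_i\in\cK_B$ we have
$$
\Big\|\sum_iDW_ix_i\Big\|^2=c^2\Big\|\sum_iW_ix_i\Big\|^2-\Big\|\sum_iV_iLx_i\Big\|^2=\sum_i\|Dx_i\|^2 .
$$
Hence $U_iDx:=DW_ix$ defines a row isometry $U$ on $\overline{D\cK_B}$. Let $J:=D|_\cH:\cH\to\overline{D\cK_B}$. For $h,k\in\cH$ and every word $\alpha$,
$$
\langle U_\alpha Jh,Jk\rangle=\langle DW_\alpha h,Dk\rangle
=c^2\langle W_\alpha h,k\rangle-\langle V_\alpha Lh,Lk\rangle
=\langle(c^2B_\alpha-A_\alpha)h,k\rangle .
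$$
By linearity, $c^2p(B)-p(A)=(J\otimes I)^*p(U)(J\otimes I)$ for every matrix polynomial $p$. If $p$ is a test polynomial, then $\re p(U)\ge0$, and (i) follows.
\end{proof}

A bounded intertwiner which is the identity on $\cH$ must satisfy \eqref{rule}, so there is at most one. We denote it by $L_{B,A}$. It exists exactly when $A\prec B$, and its norm is then the least $c\ge1$ with $A\prec_cB$.

\begin{theorem}\label{metric}
Two row contractions $A,B$ on $\cH$ are Harnack equivalent if and only if $L_{A,B}$ exists and is invertible. In that case $L_{A,B}^{-1}=L_{B,A}$ and
$$
\delta(A,B)=\ln\max\left\{\|L_{A,B}\|,\|L_{A,B}^{-1}\|\right\}.
$$
\end{theorem}

\begin{proof}
If $A\sim B$, both $L_{A,B}$ and $L_{B,A}$ exist, and \eqref{rule} shows that they are mutually inverse. Conversely, an inverse of $L_{A,B}$ fixes $\cH$ and intertwines $W$ with $V$, so it is $L_{B,A}$. By Theorem \ref{main}, $A\sim_cB$ holds exactly when $c$ is at least as large as both norms.
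\end{proof}

\section{The norm of $L_{B,A}$ and the reconstruction operator}

In this section, we identify $L_{B,A}$ on the open ball and compute its norm in general.

The full Fock space $F^2$ has orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$. The creation operators are given by $S_ie_\alpha:=e_{g_i\alpha}$ and $R_ie_\alpha:=e_{\alpha g_i}$. For $X\in[B(\cH)^n]_1$, set
$$
R_X:=\sum_iX_i^*\otimes R_i,\qquad \Delta_X:=\Big(I-\sum_iX_iX_i^*\Big)^{1/2},\qquad C_X:=(\Delta_X\otimes I)(I-R_X)^{-1}.
$$
The operator $R_X$ is called the {\it reconstruction operator}. Since $R_X^*R_X=\sum_iX_iX_i^*\otimes I$, we have $\|R_X\|<1$, and $C_X$ is a well defined invertible operator on $\cH\otimes F^2$.

\begin{theorem}\label{norm}
If $A,B\in[B(\cH)^n]_1$, then $A\sim B$ and $\|L_{B,A}\|=\|C_AC_B^{-1}\|$. If $A,B\in[B(\cH)^n]_1^-$, then $A\prec B$ if and only if
$$
\sup_{r\in[0,1)}\|C_{rA}C_{rB}^{-1}\|<\infty,
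$$
and in that case the supremum equals $\|L_{B,A}\|$.
\end{theorem}

\begin{proof}
Let $A,B\in[B(\cH)^n]_1$. We have
\begin{equation}\label{fact}
C_A^*C_A=(I-R_A^*)^{-1}(I-R_A^*R_A)(I-R_A)^{-1}=(I-R_A)^{-1}+(I-R_A^*)^{-1}-I .
\end{equation}
Since $R_A^k(h\otimes e_\beta)=\sum_{|\gamma|=k}A_\gamma^*h\otimes e_{\beta\gamma}$, the matrix of this operator is \eqref{gram} with $T=A$. Consequently,
$$
Z_A:\ C_A\Big(\sum h_\alpha\otimes e_\alpha\Big)\longmapsto\sum V_\alpha h_\alpha\qquad\text{(finite sums)}
$$
is isometric, with dense domain and dense range. It extends to a unitary from $\cH\otimes F^2$ onto $\cK_A$. Define $Z_B$ in the same way. The bounded operator $Z_AC_AC_B^{-1}Z_B^*$ satisfies \eqref{rule}, so it is $L_{B,A}$. It is invertible, and the first assertion follows.

Now let $A,B\in[B(\cH)^n]_1^-$. If $p(X)$ is a test polynomial, so is $p(rX)$ for $r\in[0,1)$. Hence $A\prec_cB$ implies $rA\prec_c rB$ for all such $r$, and the converse follows on letting $r\uparrow1$. By the first part, $A\prec_cB$ if and only if $\|C_{rA}C_{rB}^{-1}\|\le c$ for all $r\in[0,1)$.
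\end{proof}

\section{The matrix of $L_{B,A}$}

We now compute $L_{B,A}$ in the standard model of the dilations.

Regard a row contraction $T$ as an operator from the direct sum $\cH^{(n)}$ to $\cH$, and let $\iota_i:\cH\to\cH^{(n)}$ be the inclusion of the $i$-th summand. Put $\Delta_{T^*}:=(I-T^*T)^{1/2}$ and $\cD_{T^*}:=\overline{\Delta_{T^*}\cH^{(n)}}$. The minimal isometric dilation $V$ of $T$ can be realized (see \cite{Po-iso}) on $\cK_T=\cH\oplus(F^2\otimes\cD_{T^*})$ by
\begin{equation}\label{model}
V_ih=T_ih+E_T\Delta_{T^*}\iota_ih\quad(h\in\cH),\qquad
V_\alpha E_Td=e_\alpha\otimes d\quad(d\in\cD_{T^*}),
\end{equation}
where $E_Td:=e_{g_0}\otimes d$. A bounded operator between vector-valued Fock spaces is {\it multi-analytic} if it intertwines the operators $S_i\otimes I$.

\begin{theorem}\label{structure}
Let $A,B\in[B(\cH)^n]_1^-$. Then $A\prec B$ if and only if there are $\Omega_0\in B(\cH,\cD_{B^*})$ and $\Theta_0\in B(\cD_{A^*},\cD_{B^*})$ with the following properties:
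\begin{enumerate}
\item[(i)] $\Delta_{B^*}\Omega_0=A^*-B^*$;
\item[(ii)] $\Omega h:=\sum_\alpha e_\alpha\otimes\Omega_0A_\alpha^*h$ defines a bounded operator $\Omega:\cH\to F^2\otimes\cD_{B^*}$;
\item[(iii)] $\Delta_{B^*}\Theta_0=\Delta_{A^*}$ on $\cD_{A^*}$;
\item[(iv)] some multi-analytic operator $\Theta:F^2\otimes\cD_{A^*}\to F^2\otimes\cD_{B^*}$ has the formal Fourier series
$$
I\otimes\Theta_0+(I\otimes\Omega_0)\Big(I-\sum_jR_j\otimes A_j^*\Big)^{-1}[R_1\otimes I,\ldots,R_n\otimes I](I\otimes\Delta_{A^*}).
$$
\end{enumerate}
When they hold, $L_{B,A}^*=\left[\begin{matrix}I_\cH&0\\ \Omega&\Theta\end{matrix}\right]$.
\end{theorem}

On expanding the geometric series, (iv) says that the formula
\begin{equation}\label{theta}
\Theta(e_\beta\otimes x)=e_\beta\otimes\Theta_0x+\sum_{i}\sum_{\gamma\in\FF_n^+}e_{\beta g_i\gamma}\otimes\Omega_0A_\gamma^*\iota_i^*\Delta_{A^*}x
\end{equation}
defines a bounded operator. Such an operator is visibly multi-analytic.

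\begin{proof}
Let $L\in B(\cK_B,\cK_A)$ be the identity on $\cH$, and put $M:=LE_B$. By \eqref{model}, the relations $LW_i=V_iL$ hold on $\cH$ if and only if
\begin{equation}\label{M}
M\Delta_{B^*}=(A-B)+E_A\Delta_{A^*}\quad\text{on }\cH^{(n)},
\end{equation}
and they hold on $F^2\otimes\cD_{B^*}$ if and only if
\begin{equation}\label{LM}
L(e_\alpha\otimes d)=V_\alpha Md,\qquad\alpha\in\FF_n^+,\ d\in\cD_{B^*}.
\end{equation}
By Theorem \ref{main}, therefore, $A\prec B$ if and only if \eqref{M} has a solution $M\in B(\cD_{B^*},\cK_A)$ for which \eqref{LM} defines a bounded operator.

Since $\Delta_{B^*}$ has dense range in $\cD_{B^*}$, any solution of \eqref{M} takes values in $\cH\oplus E_A\cD_{A^*}$. It thus has the form $M=\Omega_0^*+E_A\Theta_0^*$. For such $M$, the two components of \eqref{M} are the adjoints of (i) and (iii).

Next, \eqref{LM} defines a bounded operator if and only if its formal adjoint
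$$
Nk:=\sum_\alpha e_\alpha\otimes M^*V_\alpha^*k
$$
is bounded on the dense subspace of $\cK_A$ spanned by $\cH$ and the vectors $e_\beta\otimes x$. For $h\in\cH$, we have $M^*V_\alpha^*h=\Omega_0A_\alpha^*h$, so $Nh$ is the series in (ii). Since $e_\beta\otimes x=V_\beta E_Ax$ and $V_i^*E_Ax=\iota_i^*\Delta_{A^*}x\in\cH$, we also have
$$
V_\alpha^*(e_\beta\otimes x)=
\begin{cases}
A_\gamma^*\iota_i^*\Delta_{A^*}x&\text{if }\alpha=\beta g_i\gamma,\\
e_\sigma\otimes x&\text{if }\beta=\alpha\sigma,\\
0&\text{otherwise.}
\end{cases}
$$
The operator $M^*$ sends $e_\sigma\otimes x$ to $\Theta_0x$ if $\sigma=g_0$, and to $0$ otherwise. So $N(e_\beta\otimes x)$ is the series in \eqref{theta}. Hence $N$ is bounded exactly when (ii) and (iv) hold. In that case $N=[\Omega\ \ \Theta]$ and $L_{B,A}^*k=P_\cH k\oplus Nk$.
\end{proof}

\section{The Schwarz--Pick lemma}

In this section, we deduce the Schwarz--Pick lemma from Harnack's inequality: a harmonic function $u\ge0$ on the unit disc $\DD$ satisfies
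$$
\frac{1-\rho}{1+\rho}\,u(0)\le u(\rho)\le\frac{1+\rho}{1-\rho}\,u(0),\qquad 0\le\rho<1.
$$
We write $c(\rho):=\left(\frac{1+\rho}{1-\rho}\right)^{1/2}$.

\begin{lemma}\label{disc}
If $G:\DD\to[B(\cE)^m]_1^-$ is holomorphic and $0\le\rho<1$, then $G(0)\sim_{c(\rho)}G(\rho)$.
\end{lemma}

\begin{proof}
For a test polynomial $p$ in $m$ variables and a vector $h$, the function $u(\lambda):=\re\langle p(G(\lambda))h,h\rangle$ is nonnegative and is the real part of a holomorphic function. Apply Harnack's inequality.
\end{proof}

For $z\in\BB_n$, let $\varphi_z$ be the involutive holomorphic automorphism of $\BB_n$ exchanging $0$ and $z$. By \cite[Theorem 2.2.2]{Ru},
\begin{equation}\label{rudin}
1-\langle\varphi_z(v),\varphi_z(w)\rangle=\frac{(1-\|z\|_2^2)(1-\langle v,w\rangle)}{(1-\langle v,z\rangle)(1-\langle z,w\rangle)},\qquad v,w\in\BB_n.
\end{equation}
Points of $\BB_n$ are viewed as row contractions on $\CC$. Replacing $z$ by $zI_\cH$ replaces $C_z$ by $I_\cH\otimes C_z$, so by Theorem \ref{norm} it changes neither $\|L_{z,\xi}\|$ nor $\delta(z,\xi)$.

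\begin{theorem}\label{SP}
Let $F:\BB_n\to[B(\cE)^m]_1^-$ be holomorphic, and let $z,\xi\in\BB_n$. Then $F(z)\sim F(\xi)$,
$$
\|L_{F(z),F(\xi)}\|\le\|L_{z,\xi}\|=\left(\frac{1+\|\varphi_z(\xi)\|_2}{1-\|\varphi_z(\xi)\|_2}\right)^{1/2},
\qquad\text{and}\qquad\delta(F(z),F(\xi))\le\delta(z,\xi).
$$
\end{theorem}

\begin{proof}
The case $z=\xi$ is trivial. Otherwise, put $a:=\varphi_z(\xi)$ and $\rho:=\|a\|_2>0$. The map $\psi(\lambda):=\varphi_z(\lambda a/\rho)$ sends $\DD$ holomorphically into $\BB_n$, with $\psi(0)=z$ and $\psi(\rho)=\xi$. Lemma \ref{disc}, applied to $F\circ\psi$ and to $\psi$, gives
$$
F(z)\sim_{c(\rho)}F(\xi)\qquad\text{and}\qquad z\sim_{c(\rho)}\xi.
$$
By Theorems \ref{main} and \ref{metric}, all the assertions follow once we show that $\|L_{z,\xi}\|\ge c(\rho)$.

For $w\in\BB_n$, the nonzero vector $k_w:=\sum_\alpha\overline{w_\alpha}\,e_\alpha\in F^2$ satisfies $R_i^*k_w=\overline{w_i}\,k_w$. Hence
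$$
C_z^*k_w=\frac{(1-\|z\|_2^2)^{1/2}}{1-\langle z,w\rangle}\,k_w,
$$
and likewise for $\xi$. So $k_w$ is an eigenvector of $(C_\xi C_z^{-1})^*$, and Theorem \ref{norm} yields
$$
\|L_{z,\xi}\|^2\ge\frac{1-\|\xi\|_2^2}{1-\|z\|_2^2}\cdot\frac{|1-\langle z,w\rangle|^2}{|1-\langle\xi,w\rangle|^2}
=\frac{1-\rho^2}{|1-\langle a,\varphi_z(w)\rangle|^2}.
$$
The equality is \eqref{rudin}, used for the pairs $(\xi,\xi)$ and $(\xi,w)$. For $w=\psi(t)$ with $0<t<1$, the right side is $(1-\rho^2)/(1-t\rho)^2$, which tends to $c(\rho)^2$ as $t\uparrow1$.
\end{proof}

We finish with the form of the result stated in \cite{Po-dil}. A {\it contractive free holomorphic function} with coefficients in $B(\cE)$ is a tuple $F=(F_1,\ldots,F_m)$ of series
$$
F_j(X)=\sum_{k=0}^\infty\sum_{|\alpha|=k}X_\alpha\otimes A_{j,\alpha},\qquad
\limsup_{k\to\infty}\Big\|\sum_{|\alpha|=k}A_{j,\alpha}^*A_{j,\alpha}\Big\|^{1/2k}\le1,
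$$
with $A_{j,\alpha}\in B(\cE)$, such that $F(X)$ is a row contraction whenever $\|X\|<1$.

\begin{corollary}
If $F$ is a contractive free holomorphic function, the conclusions of Theorem \ref{SP} hold for all $z,\xi\in\BB_n$. Moreover, for $Y\in[B(\cH)^n]_1$ we have $F(0)\sim F(Y)$ and
$$
\max\left\{\|L_{F(Y),F(0)}\|,\|L_{F(0),F(Y)}\|\right\}\le\left(\frac{1+\|Y\|}{1-\|Y\|}\right)^{1/2}.
$$
\end{corollary}

\begin{proof}
The $k$-th homogeneous term of $F_j(X)$ has norm at most $\|X\|^k\|\sum_{|\alpha|=k}A_{j,\alpha}^*A_{j,\alpha}\|^{1/2}$, so the series converges uniformly on $\{\|X\|\le r\}$ for each $r<1$. Thus $z\mapsto F(z)$ is holomorphic on $\BB_n$, and Theorem \ref{SP} applies. For $Y\ne0$, apply Lemma \ref{disc} to $G(\lambda):=F(\lambda Y/\|Y\|)$ with $\rho=\|Y\|$, and use Theorem \ref{main}.
\end{proof}

The scalar restrictions of contractive free holomorphic functions are the contractive multipliers of the Drury--Arveson space (see \cite[Section 6]{Po-dil}). For $n\ge2$, Theorem \ref{SP} covers a strictly larger class. For example, $2z_1z_2$ is bounded by $1$ on $\BB_n$, while its Drury--Arveson norm is $\sqrt2$.

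\begin{thebibliography}{99}

\bibitem{AST} T.~Ando, I.~Suciu and D.~Timotin, {\it Characterization of some Harnack parts of contractions}, J. Operator Theory {\bf 2} (1979), 233--245.

\bibitem{Ar} W.~B.~Arveson, {\it Subalgebras of $C^*$-algebras}, Acta Math. {\bf 123} (1969), 141--224.

\bibitem{BS} C.~Badea and L.~Suciu, {\it Harnack and Shmul'yan pre-order relations for Hilbert space contractions}, arXiv:1512.01990.

\bibitem{BST} C.~Badea, L.~Suciu and D.~Timotin, {\it Classes of contractions and Harnack domination}, Rev. Mat. Iberoam. {\bf 33} (2017), 469--488; arXiv:1505.01972.

\bibitem{Bu} J.~W.~Bunce, {\it Models for $n$-tuples of noncommuting operators}, J. Funct. Anal. {\bf 57} (1984), 21--30.

\bibitem{Do} R.~G.~Douglas, {\it On the operator equation $S^*XT=X$ and related topics}, Acta Sci. Math. (Szeged) {\bf 30} (1969), 19--32.

\bibitem{Fo} C.~Foia\c s, {\it On Harnack parts of contractions}, Rev. Roumaine Math. Pures Appl. {\bf 19} (1974), 315--318.

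\bibitem{Fr} A.~E.~Frazho, {\it Models for noncommuting operators}, J. Funct. Anal. {\bf 48} (1982), 1--11.

\bibitem{JM} M.~T.~Jury and R.~T.~W.~Martin, {\it Lebesgue decomposition of non-commutative measures}, arXiv:1910.09965.

\bibitem{Po-iso} G.~Popescu, {\it Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. {\bf 316} (1989), 523--536.

\bibitem{Po-hyp} G.~Popescu, {\it Noncommutative hyperbolic geometry on the unit ball of $B(\cH)^n$}, arXiv:0810.0644.

\bibitem{Po-dil} G.~Popescu, {\it Hyperbolic geometry on the unit ball of $B(\cH)^n$ and dilation theory}, arXiv:0810.0656.

\bibitem{Po-poly} G.~Popescu, {\it Hyperbolic geometry on noncommutative polyballs}, arXiv:1701.00766.

\bibitem{Ru} W.~Rudin, {\it Function theory in the unit ball of $\CC^n$}, Springer, New York, 1980.

\bibitem{Su1} I.~Suciu, {\it Analytic relations between functional models for contractions}, Acta Sci. Math. (Szeged) {\bf 34} (1973).

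\bibitem{Su2} I.~Suciu, {\it Analytic formulas for the hyperbolic distance between two contractions}, Ann. Polon. Math. {\bf 66} (1997), 239--252.

\end{thebibliography}

\end{document}
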